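\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\hY}{\widehat Y}
\newcommand{\hW}{\widehat W}
\newcommand{\oP}{o_{\mathbf P}}

\title{Extreme eigenvalues of random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the adjacency eigenvalues of a random recursive tree with $n$ vertices, and let $\Delta_n$ be its maximum degree. Bhamidi, Evans and Sen \cite{BES} showed that the empirical distribution of the eigenvalues has a limit $\mu$. We determine the edge of the spectrum by running Gaussian elimination from the leaves, which gives a weighted analogue of the high degrees studied by Addario-Berry and Eslava \cite{AE}.

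For explicit constants $\kappa\approx0.4874$ and $C_*$, the points $\kappa\lambda_i^2-\ln(C_*n)$ with $\lambda_i>0$ converge to a Poisson process with intensity $e^{-x}dx$. In particular $\lambda_1/\sqrt{\Delta_n}$ tends to $1.19\ldots$, whereas the limit is $1$ for uniform trees, preferential attachment trees and sparse Erd\H{o}s--R\'enyi graphs. We also prove that $\mu(\lambda,\infty)\sim C_*e^{-\kappa\lambda^2}$, and that each extreme eigenvector places an explicit fraction of its mass on one vertex, whose degree is far from maximal.
\end{abstract}

\maketitle

\section{Statement of results}

Start from a root labelled $1$ and, for $i=2,3,\dots$, make $i$ a child of a uniform element of $\{1,\dots,i-1\}$, all choices being independent. The tree $T_n$ spanned by the first $n$ vertices is the random recursive tree (RRT). We write $\deg(v)$ for the number of children of $v$, and $\Delta_n$ for the largest degree in $T_n$. For a finite forest $t$, let $A(t)$ be its adjacency matrix and $\lambda_1(t)\ge\lambda_2(t)\ge\cdots$ the eigenvalues of $A(t)$. The spectrum is symmetric about $0$, so we only discuss its upper edge.

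In the standard sparse random graphs this edge is governed by the largest degree. Krivelevich and Sudakov \cite{KS} proved that the top eigenvalue of a sufficiently sparse Erd\H{o}s--R\'enyi graph is asymptotic to the square root of the maximum degree. The same was shown for preferential attachment graphs by Flaxman, Frieze and Fenner \cite{FFF} and, in a sharper form, for uniform labelled trees by Addario-Berry, Lugosi and Oliveira \cite{ALO}. For Erd\H{o}s--R\'enyi graphs, Poisson statistics and localization at the edge were obtained by Alt, Ducatez and Knowles \cite{ADK} and by Hiesmayr and McKenzie \cite{HM}.

Spectra of growing trees were studied by Bhamidi, Evans and Sen \cite{BES}. They proved that $n^{-1}\sum_i\delta_{\lambda_i(T_n)}$ converges weakly, in probability, to a deterministic law $\mu$. They also found the limit law of the top eigenvalues of preferential attachment trees. The corresponding problem for $T_n$ has, to our knowledge, remained open even at first order, although the large degrees of $T_n$ are well understood: $\Delta_n\sim\ln n/\ln2$ by Devroye and Lu \cite{DL}, the limit laws of $\Delta_n$ are due to Goh and Schmutz \cite{GS}, and those of all near-maximal degrees to Addario-Berry and Eslava \cite{AE}. Together with the general bounds $\sqrt{\Delta_n}\le\lambda_1(T_n)\le2\sqrt{\Delta_n}$, these results only place $\lambda_1(T_n)^2/\ln n$ between $1.44$ and $5.78$.

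The difficulty is that the children of a vertex of degree of order $\ln n$ typically have degrees of the same order, and so do their children. Every generation therefore contributes to the leading term of the eigenvalue.

Let $\zeta$ be the unique solution of
\begin{equation}\label{zeta}
\int_1^\zeta\big(2^{1/y}-1\big)\,dy=1,
\end{equation}
and put
\[
\theta=\frac{\ln2}{\zeta},\qquad \kappa=1+\frac{\theta-e^\theta}{2},\qquad \tau_*=\frac{1-\zeta^{-2}}2 .
\]
Numerically, $\zeta\approx3.200$, $\theta\approx0.2166$, $\kappa\approx0.4874$ and $\tau_*\approx0.4512$; no proof uses these approximations. We begin with the first-order form of our result.

\begin{thm}\label{first}
As $n\to\infty$, in probability,
\[
\frac{\lambda_1(T_n)^2}{\ln n}\to\frac1\kappa\approx2.052
\qquad\text{and}\qquad
\frac{\lambda_1(T_n)}{\sqrt{\Delta_n}}\to\sqrt{\frac{\ln 2}{\kappa}}\approx1.19 .
\]
\end{thm}

The fluctuations involve one more constant. Let
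\[
V=\int_1^\zeta\frac{e^{\theta y}}y\,dy,\qquad
B=\frac\theta2\int_1^\zeta e^{\theta y}(2+\ln y+\theta y)\ln y\,dy,
\]
\[
C_*=\frac{e^B}{(\ln2)\sqrt{1-\frac12V\ln2}}\approx6.0 .
\]
Let $\cP$ be a Poisson point process on $\R$ with intensity $e^{-x}dx$.

\begin{thm}\label{main}
As point processes on $(-\infty,\infty]$,
\[
\sum_{i:\,\lambda_i(T_n)>0}\delta_{\kappa\lambda_i(T_n)^2-\ln(C_*n)}\stackrel{\mathrm d}{\longrightarrow}\cP .
\]
In particular, $\p{\kappa\lambda_1(T_n)^2\le\ln(C_*n)+x}\to\exp(-e^{-x})$ for all $x\in\R$.
\end{thm}

Theorem \ref{first} is a consequence of Theorem \ref{main} and \cite{DL}. We prove two further results. One gives the tail of the limiting spectral measure.

\begin{thm}\label{tail}
As $\lambda\to\infty$, $\mu(\lambda,\infty)=(C_*+o(1))\,e^{-\kappa\lambda^2}$.
\end{thm}

The other describes the extreme eigenvectors.

\begin{thm}\label{vector}
Fix $j\ge1$. Let $\psi_j$ be a unit eigenvector for $\lambda_j(T_n)$, and let $v_j\in\{1,\dots,n\}$ maximize $|\psi_j|$. Then, in probability,
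\[
\psi_j(v_j)^2\to\frac{\theta}{2\kappa}\approx0.222,\qquad \max_{v\ne v_j}|\psi_j(v)|\to0,
\]
\[
\frac{\ln v_j}{\ln n}\to1-\frac{\tau_*}\kappa\approx0.074,\qquad
\frac{\deg(v_j)}{\ln n}\to\frac{\theta+2\tau_*-\kappa}{\kappa}\approx1.296 .
\]
\end{thm}

\begin{rmk}
Since $1/\ln2\approx1.443$, the vertices $v_j$ are not among those of near-maximal degree. Also, in contrast with the limit theorems for degrees in \cite{AE,GS}, Theorem \ref{main} holds without passing to subsequences.
\end{rmk}

Our approach can be phrased in the language of \cite{AE}. When $T_n$ is built in reverse, as Kingman's coalescent, the vertices are exchangeable and a degree is the length of a first streak of won coin flips. (The construction is related to earlier work on union-find trees \cite{Dev,Pit}.) We observe that the coalescent is also an elimination order for $\lambda I-A(T_n)$. Counting eigenvalues then amounts to counting long streaks, once each win is weighted by the record of the defeated opponent. Counting the eigenvalues of a tree by elimination is classical, see Jacobs and Trevisan \cite{JT}. So is the continuous-time description of subtrees that we use, see Aldous \cite{Ald}.

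\section{Outline}\label{outline}

Throughout, $L=\lambda^2$ with $\lambda>0$, and $N_L(t)$ is the number of eigenvalues of $t$ larger than $\lambda$. In a rooted forest, define the \emph{weighted degree} and the \emph{weight} of each vertex, starting from the leaves, by
\begin{equation}\label{rec}
Y(v)=\sum_{c\text{ child of }v}W(c),\qquad W(v)=\frac{L}{L-Y(v)} .
\end{equation}
We add a superscript $L$ when the level needs to be shown. For transcendental $L$ no denominator vanishes, and $N_L(t)=|\{v:Y(v)>L\}|$; see Lemma \ref{inertia}.

Let $\cT_s$ be the tree obtained at time $s$ from a single root $\rho$, when every vertex produces children at rate $1$. In the coalescent, this is the tree of a root that is still undefeated at time $s$.

The following heuristic explains the constants. If the root of $\cT_{\tau L}$ typically has $Y\approx m(\tau)L$, then \eqref{rec} suggests that $m'=1/(1-m)$. The typical weighted degree (divided by $L$) and the typical weight should thus be
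\begin{equation}\label{mw}
m(\tau)=1-\sqrt{1-2\tau},\qquad w(\tau)=\frac1{\sqrt{1-2\tau}} .
\end{equation}
A vertex stays undefeated until time $\tau L$ with probability $e^{-\tau L}$. It can then reach $Y\approx L$ by having met unusually many typical opponents, at a further cost $e^{-I(\tau)L}$. The minimum of $\tau+I(\tau)$ is $\kappa$, and it is attained at $\tau_*$. We will see that $\tau_*<\kappa<1/2$, so we may set
\[
\delta_0=\tfrac14\sqrt{1-2\kappa}.
\]
All the theorems rest on the next estimate.

\begin{prop}\label{onetree}
For every sufficiently small $\gamma>0$ the following holds. Let $L\to\infty$ through transcendental values, let $s=(\kappa-\gamma)L+O(1)$, and put $p=e^{s-\kappa L}$. Then
\[
\p{N_L(\cT_s)\ge1}\sim\E{N_L(\cT_s)}\sim C_*p,
\]
and the root of $\cT_s$ satisfies $\p{Y(\rho)>(1-2\delta_0)L}=o(p)$.
\end{prop}

To pass to $T_n$ we stop the coalescent when about $e^{\gamma L}$ trees remain. After a small randomization of $n$ these trees are independent copies of $\cT_s$, and the remaining mergers are unlikely to change $N_L$.

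Section \ref{model} relates the spectrum to the coalescent. In Section \ref{core} we truncate the weights and find the exact asymptotic probability of a long weighted streak. Section \ref{proofone} removes the truncation and proves Proposition \ref{onetree}. The theorems are proved in Section \ref{proofs}.

\section{Gaussian elimination and Kingman's coalescent}\label{model}

We write $t(v)$ for the subtree of $t$ formed by $v$ and its descendants. We often use Cauchy interlacing: deleting $h$ vertices lowers $N_L$ by an amount between $0$ and $h$.

\begin{lem}\label{inertia}
If $L$ is transcendental, then \eqref{rec} is well defined on any finite rooted forest $t$, and $N_L(t)=|\{v:Y(v)>L\}|$.
\end{lem}

\begin{proof}
Apply symmetric Gaussian elimination to $\lambda I-A(t)$, treating children before their parents. The pivots satisfy $d(v)=\lambda-\sum_c1/d(c)$, where $c$ runs over the children of $v$. The product of the pivots in $t(v)$ is $\det(\lambda I-A(t(v)))$, which is nonzero because $\lambda$ is transcendental. Hence no pivot vanishes. By induction $d(v)=(L-Y(v))/\lambda$, and the claim follows from Sylvester's law of inertia.
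\end{proof}

Kingman's coalescent starts from $n$ isolated roots. At each step a uniform pair of roots is selected, and the loser of a fair coin flip becomes a child of the winner. Label each loser by the number of trees present just before its defeat, and the final root by $1$. The result has the law of $T_n$ \cite[Proposition 3.3]{AE}, and the forest with $k$ trees is $T_n$ without the edges of $T_k$. A vertex of degree at least $d$ has won its first $d$ flips, so by \cite[Lemma 4.3]{AE},
\begin{equation}\label{degbound}
\E{|\{v\in T_k:\deg(v)\ge d\}|}\le k2^{-d}.
\end{equation}

In these terms, \eqref{rec} says that each root carries a score $Y$, initially $0$, and that a win against a root of score $Y'$ is worth $L/(L-Y')$. The next lemma bounds the effect of the last mergers.

\begin{lem}\label{glue}
Let $L$ be transcendental. Let $t$ be obtained from rooted trees $t_1,\dots,t_k$ by adding a rooted tree $t_0$ on the set of their roots. Call the root of $t_i$ bad if its weighted degree in $t_i$ exceeds $(1-2\delta_0)L$, or if it has more than $\delta_0^2L/4$ children in $t_0$. If there are $b$ bad roots, then
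\[
\Big|N_L(t)-\sum_{i=1}^kN_L(t_i)\Big|\le b .
\]
\end{lem}

\begin{proof}
Eliminate all vertices other than the $k$ roots, both in $t$ and in the disjoint union of $t_1,\dots,t_k$. The pivots are the same in the two cases. The matrices that remain are $D-A(t_0)$ and $D$, where $D$ is diagonal and its entries at good roots are at least $2\delta_0\lambda$.

If every vertex of a forest has at most $d$ children, its adjacency matrix has norm at most $2\sqrt d$, being the sum of a child-to-parent matrix of norm at most $\sqrt d$ and its transpose. So the restriction of $A(t_0)$ to the good roots has norm at most $\delta_0\lambda$. Both remaining matrices are therefore positive definite on the good roots, and each has at most $b$ negative eigenvalues.
\end{proof}

We now move to continuous time. The size of $\cT_s$ is geometric with mean $e^s$, and given its size $\cT_s$ is a RRT. The \emph{age} of a vertex of $\cT_s$ is $s$ minus its birth time. Adding the edges in increasing order of the age of the child is the coalescent order, so the age of a non-root vertex is the time of its defeat. The branching property gives the following description.

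\begin{fact}\label{wins}
The ages of the children of the root of $\cT_s$ form a Poisson process of rate $1$ on $[0,s]$. Given these ages, the subtrees of the children are independent, and that of a child of age $u$ is distributed as $\cT_u$.
\end{fact}

The next formula is the continuous form of the streak description: a tagged vertex wins at rate $1$ and loses at rate $1$, and so does the vertex that defeats it. We write $u_v$ for the age of $v$ and $\pi(v)$ for its parent.

\begin{lem}\label{tagged}
For every measurable $g\ge0$,
\[
\mathbf E\sum_{v\ne\rho}g\big(u_v,\cT_s(v),u_{\pi(v)},\cT_s(\pi(v))\setminus\cT_s(v)\big)
=\int_0^se^{s-u}\,\E{g(u,\cT_u,U,\cT'_U)}du .
\]
Here $U=\min(u+E,s)$ with $E$ standard exponential, $\cT'$ is a copy of the process $\cT$, and $E,\cT,\cT'$ are independent.
\end{lem}

\begin{proof}
Sum first over the parent. The ages of all vertices have mean measure $e^{s-u'}du'+\delta_s(du')$ on $[0,s]$, and a vertex of age $u'$ carries a copy of $\cT_{u'}$. By Fact \ref{wins} and Mecke's formula, the sum over its children has mean $\int_0^{u'}\E{g(u,\cT_u,u',\cT'_{u'})}du$. Now exchange the integrals. The restriction of the mean measure to $[u,s]$ is $e^{s-u}$ times the law of $U$.
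\end{proof}

\section{Weighted degrees: Truncation and long streaks}\label{core}

The weights in \eqref{rec} are unbounded and may be negative. We therefore fix $\delta\in(0,\delta_0)$, put $\phi(x)=1/\max(1-x,\delta)$ for $x\ge0$, and define
\[
\hY(v)=\sum_{c\text{ child of }v}\hW(c),\qquad \hW(v)=\phi\big(\hY(v)/L\big).
\]
The function $\phi$ is nondecreasing and $\delta^{-2}$-Lipschitz, with values in $[1,1/\delta]$. By induction, $\hY(v)$ and $\hW(v)$ are nonincreasing in $L$. We write $\hY_u$ and $\hW_u$ for their values at the root of $\cT_u$. Constants $c,C$ and implied constants may depend on $\delta$.

By Fact \ref{wins}, $\hY_u$ is compound Poisson:
\begin{equation}\label{cp}
\ln\mathbf E e^{\alpha\hY_u}=\int_0^u\big(\mathbf E e^{\alpha\hW_r}-1\big)dr .
\end{equation}
The aim of this section is a weighted analogue of the streak estimate in \cite[Proposition 4.2]{AE}.

\begin{prop}\label{streak}
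Fix $y\in\R$. As $L\to\infty$,
\[
\int_0^{\kappa L}e^{-u}\,\p{\hY_u>L+y}du=\Big(\frac{C_*}2+o(1)\Big)e^{-\kappa L-\theta y}.
\]
For every $\eps>0$, the range $|u/L-\tau_*|>\eps$ contributes $o(e^{-\kappa L})$.
\end{prop}

We first solve the variational problem of Section \ref{outline}. For $0<\tau<1/2$, let
\[
\Lambda(\tau,\alpha)=\int_0^\tau\big(e^{\alpha w(t)}-1\big)dt,\quad
I(\tau)=\sup_{\alpha\ge0}\big(\alpha-\Lambda(\tau,\alpha)\big),\quad F(\tau)=\tau+I(\tau).
\]
Since $\int_0^\tau w=m(\tau)<1$, the supremum is positive. It is attained at the unique $\alpha_\tau>0$ with
\begin{equation}\label{tilt}
\int_0^\tau w(t)e^{\alpha_\tau w(t)}dt=1 .
\end{equation}
The function $\tau\mapsto\alpha_\tau$ is smooth and decreasing. Put $V_\tau=\int_0^\tau w^2e^{\alpha_\tau w}dt$. We will repeatedly substitute $y=w(t)$, for which $dt=y^{-3}dy$.

\begin{lem}\label{var}
We have $F''>0$, and $F$ is minimal at $\tau_*$. Moreover $w(\tau_*)=\zeta$, $\alpha_{\tau_*}=\theta$, $V_{\tau_*}=V$, and
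\[
F(\tau_*)=\kappa,\qquad VF''(\tau_*)=4\zeta^2\big(1-\tfrac12V\ln2\big).
\]
In particular $C_*$ is well defined, and $\tau_*<\kappa<1/2$.
\end{lem}

\begin{proof}
Let $a(\tau)=\alpha_\tau w(\tau)$, so that $F'=2-e^{a}$. Substituting $y=w(\tau)/w(t)$ turns \eqref{tilt} into
\[
\int_1^{w(\tau)}\big(e^{a(\tau)/y}-1\big)dy=1 .
\]
Implicit differentiation gives $a'<0$, so $F''>0$. By \eqref{zeta}, $a(\tau)=\ln2$ exactly when $w(\tau)=\zeta$, that is, when $\tau=\tau_*$. Hence $\alpha_{\tau_*}=\theta$ and $V_{\tau_*}=V$.

At $\tau_*$, equation \eqref{tilt} reads $\int_1^\zeta e^{\theta y}y^{-2}dy=1$. Integrating by parts and using $e^{\theta\zeta}=2$,
\begin{equation}\label{dstar}
d_*:=\int_0^{\tau_*}e^{\theta w}dt=\int_1^\zeta\frac{e^{\theta y}}{y^3}dy=\frac{e^\theta+\theta}2-\zeta^{-2}=\theta+2\tau_*-\kappa .
\end{equation}
Thus $F(\tau_*)=\theta+2\tau_*-d_*=\kappa$. Differentiating \eqref{tilt} shows that $\alpha_\tau$ has derivative $-2\zeta/V$ at $\tau_*$. Therefore $F''(\tau_*)=-2a'(\tau_*)=4\zeta^2/V-2\theta\zeta^3$, as claimed. Finally, $\kappa>\tau_*$ because $I>0$, and $\kappa<1/2$ because $e^\theta>1+\theta$.
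\end{proof}

A long streak has order $L$ terms, so we need the law of each weight to precision $o(1/L)$.

\begin{lem}\label{expand}
Uniformly in $\tau\in[0,\kappa]$ and $r\in(0,1]$,
\begin{equation}\label{conc}
\p{|\hY_{\tau L}/L-m(\tau)|>r}\le Ce^{-cLr^2}.
\end{equation}
Also, with $w=w(\tau)$, and uniformly for $g$ in a bounded subset of $C^3[1,1/\delta]$,
\begin{equation}\label{second}
\mathbf Eg(\hW_{\tau L})=g(w)+\frac{w^3\ln w}{2L}\Big((2+\ln w)g'(w)+wg''(w)\Big)+O(L^{-3/2}).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_\tau=\hY_{\tau L}/L-m(\tau)$. On $[0,\kappa]$ we have $m\le1-4\delta_0$, so $m'=w=\phi(m)$. By \eqref{cp},
\begin{equation}\label{meanvar}
\mathbf E\xi_\tau=\int_0^\tau\big(\mathbf E\hW_{tL}-w(t)\big)dt,\qquad
\operatorname{Var}\xi_\tau=\frac1L\int_0^\tau\mathbf E\hW_{tL}^2\,dt,
\end{equation}
and the fourth cumulant of $\xi_\tau$ is $O(L^{-3})$. As $\phi$ is Lipschitz,
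\[
|\mathbf E\xi_\tau|\le\delta^{-2}\int_0^\tau|\mathbf E\xi_t|\,dt+O(L^{-1/2}).
\]
Gronwall's inequality gives $\mathbf E\xi_\tau=O(L^{-1/2})$, and so $\mathbf E\xi_\tau^4=O(L^{-2})$. Bernstein's inequality for compound Poisson variables with bounded jumps then gives \eqref{conc}.

The function $g\circ\phi$ is bounded, and is $C^3$ within distance $\delta_0$ of $m(\tau)$. Its second-order Taylor remainder at $m(\tau)$ is therefore $O(|x-m(\tau)|^3)$ for all $x\ge0$. Since $\phi'(m)=w^2$ and $\phi''(m)=2w^3$,
\begin{equation}\label{taylor}
\mathbf Eg(\hW_{\tau L})=g(w)+w^2g'(w)\mathbf E\xi_\tau+\big(w^3g'(w)+\tfrac12w^4g''(w)\big)\mathbf E\xi_\tau^2+O(L^{-3/2}).
\end{equation}
Taking $g(y)=y$ and using \eqref{meanvar},
\begin{equation}\label{ode}
\mathbf E\xi_\tau=\int_0^\tau\big(w^2\,\mathbf E\xi_t+w^3\,\mathbf E\xi_t^2\big)dt+O(L^{-3/2}).
\end{equation}
Gronwall's inequality now gives $\mathbf E\xi_\tau=O(1/L)$. Since $\int_0^\tau w^2=\ln w(\tau)$, it follows from \eqref{meanvar} that $\mathbf E\xi_\tau^2=L^{-1}\ln w+O(L^{-3/2})$.

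The solution of $b'=w^2b+w^3\ln w$ with $b(0)=0$ is $b=\frac12w(\ln w)^2$. So \eqref{ode} and Gronwall's inequality yield $\mathbf E\xi_\tau=b(\tau)/L+O(L^{-3/2})$. Substituting both moments in \eqref{taylor} proves \eqref{second}.
\end{proof}

By \eqref{cp} and \eqref{second}, uniformly for $\tau\le\kappa$ and bounded $\alpha$,
\begin{equation}\label{mgf}
\ln\mathbf Ee^{\alpha\hY_{\tau L}}=L\Lambda(\tau,\alpha)+B(\tau,\alpha)+O(L^{-1/2}),
\end{equation}
where $B(\tau,\alpha)=\frac\alpha2\int_1^{w(\tau)}e^{\alpha y}(2+\ln y+\alpha y)\ln y\,dy$. Note that $B(\tau_*,\theta)=B$.

We record two Chernoff bounds. Since $I(\tau)\to\infty$ as $\tau\to0$, we can fix $\tau_0\in(0,\tau_*)$ with $I(\tau_0)\ge1$. Let $\Theta=\alpha_{\tau_0}$. Using \eqref{mgf} with $\alpha=\alpha_{\tau\vee\tau_0}\le\Theta$, we get for $\tau\le\kappa$ and $y\ge0$
\begin{equation}\label{chernoff}
\p{\hY_{\tau L}>L-y}\le Ce^{\Theta y-LI(\tau\vee\tau_0)}\le Ce^{\Theta y+(\tau-\kappa)L}.
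\end{equation}
Next, $\partial_\alpha\Lambda(\kappa,0)=1-4\delta_0$. So $c_0:=\alpha(1-3\delta_0)-\Lambda(\kappa,\alpha)$ is positive for a suitable small $\alpha>0$, and for $\tau\le\kappa$
\begin{equation}\label{rootbound}
\p{\hY_{\tau L}>(1-3\delta_0)L}\le Ce^{-c_0L}.
\end{equation}
The constants $\Theta$ and $c_0$ do not depend on $\delta$.

\begin{proof}[Proof of Proposition \ref{streak}]
We use the method of Bahadur and Ranga Rao \cite{BR} to show that, uniformly in $\tau\in[\tau_0,\kappa]$,
\begin{equation}\label{sharp}
\p{\hY_{\tau L}>L+y}\sim\frac{\exp\{-LI(\tau)+B(\tau,\alpha_\tau)-\alpha_\tau y\}}{\alpha_\tau\sqrt{2\pi LV_\tau}} .
\end{equation}
It suffices to treat sequences along which $\tau$ converges. Write $\alpha=\alpha_\tau$ and $Z=\hY_{\tau L}-L$, and let $\mathbf Q$ be the law with density proportional to $e^{\alpha Z}$. By \eqref{mgf},
\[
\p{Z>y}=e^{-LI(\tau)+B(\tau,\alpha)+o(1)}\,\mathbf E_{\mathbf Q}\big[e^{-\alpha Z};Z>y\big].
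\]
Under $\mathbf Q$, the variable $\hY_{\tau L}$ is compound Poisson with L\'evy measure $L\nu$, where
\[
\nu(dz)=e^{\alpha z}\int_0^\tau\mathbf P(\hW_{tL}\in dz)\,dt
\]
is supported on $[1,1/\delta]$. By \eqref{second} and \eqref{tilt}, $Z$ has mean $O(1)$ and variance $LV_\tau+O(1)$. Its characteristic function $\chi$ thus satisfies $\chi(r/\sqrt L)-e^{-V_\tau r^2/2}\to0$ for each $r$.

By \eqref{second} again, $\nu$ converges weakly to a nonzero measure with a density. Hence $r^{-2}\int(1-\cos rz)\,\nu(dz)$ converges locally uniformly to a continuous positive function of $r\in\R$. So on each compact interval $|\chi(r)|\le e^{-cLr^2}$ for some $c>0$ and all large $L$. Fourier inversion and dominated convergence give
\[
\sqrt{2\pi LV_\tau}\;\mathbf E_{\mathbf Q}f(Z)\to\int f(z)\,dz
\]
for all continuous integrable $f$ with compactly supported Fourier transform. They also bound the left side uniformly over the translates of $f$. It follows (see \cite[Chapter 10]{Bre}) that the measures $\sqrt{2\pi LV_\tau}\,\mathbf Q(Z\in\cdot)$ converge vaguely to Lebesgue measure and give uniformly bounded mass to unit intervals. Integrating $e^{-\alpha z}\mathbf 1_{z>y}$ against them proves \eqref{sharp}.

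By \eqref{chernoff}, the range $u\le\tau_0L$ contributes $O(Le^{-L})$ to the integral in the proposition. On the remaining range we use \eqref{sharp}, Lemma \ref{var} and Laplace's method. Only an arbitrarily small neighbourhood of $\tau_*$ matters, and the integral is asymptotic to
\[
L\sqrt{\frac{2\pi}{LF''(\tau_*)}}\cdot\frac{e^{-\kappa L+B-\theta y}}{\theta\sqrt{2\pi LV}}
=\frac{e^{B}\,e^{-\kappa L-\theta y}}{2\theta\zeta\sqrt{1-\frac12V\ln2}}
=\frac{C_*}2e^{-\kappa L-\theta y}.\qedhere
\]
\end{proof}

The last lemma of this section describes a typical long streak. It is needed only for Theorem \ref{vector}.

\begin{lem}\label{typical}
Fix $K,h,\eps>0$. Let $\mathcal B_u$ be the event that the root of $\cT_u$ satisfies
\[
|\deg(\rho)-d_*L|>\eps L\qquad\text{or}\qquad\big|\hY^L_u-\hY^{L+h}_u-(\kappa/\theta-1)h\big|>\eps .
\]
Then $\int_0^{\kappa L}e^{-u}\,\mathbf P(\hY^L_u>L-K,\ \mathcal B_u)\,du=o(e^{-\kappa L})$.
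\end{lem}

\begin{proof}
Let $D$ be either $\deg(\rho)/L$ or $\hY^L_u-\hY_u^{L+h}$. Then $D$ is the sum over the children of the root of a quantity $\eta\in[0,1/\delta]$, equal to $1/L$ or to $\hW^L-\hW^{L+h}$ respectively. For a child of age $tL$, \eqref{second} gives $L\,\mathbf E\eta=g(t)+o(1)$, where $g(t)=1$ or $g(t)=htw(t)^3$.

By \eqref{conc}, both $\eta$ and $|\hW^L-w(t)|$ are at most $L^{-1/3}$ outside an event of probability $Ce^{-cL^{1/3}}$. So for $r=\pm L^{1/4}$ and bounded $\alpha$,
\[
\E{e^{\alpha\hW^L}(e^{r\eta}-1)}=\frac rL\big(e^{\alpha w(t)}g(t)+o(1)\big).
\]
Put $J(\tau)=\int_0^\tau e^{\alpha_\tau w}g\,dt$. For $u=\tau L$ with $\tau\in[\tau_0,\kappa]$, Fact \ref{wins} and \eqref{mgf} give
\[
\ln\mathbf Ee^{\alpha_\tau\hY^L_u+rD}=L\Lambda(\tau,\alpha_\tau)+r\big(J(\tau)+o(1)\big).
\]
By Markov's inequality, for large $L$,
\[
\p{\hY^L_u>L-K,\ |D-J(\tau)|>\eps/2}\le e^{-LI(\tau)-\eps L^{1/4}/3}.
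\]
Since $F\ge\kappa$, these events contribute $o(e^{-\kappa L})$ to the integral. By Proposition \ref{streak}, we may also restrict to $\tau$ so close to $\tau_*$ that $|J(\tau)-J(\tau_*)|\le\eps/2$. Finally, $J(\tau_*)=d_*$ in the first case, and in the second
\[
J(\tau_*)=\frac h2\int_1^\zeta(1-y^{-2})e^{\theta y}dy=\frac h2\Big(\frac{2-e^\theta}\theta-1\Big)=\Big(\frac\kappa\theta-1\Big)h.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{onetree}}\label{proofone}

For the rest of the paper, fix first $\gamma$ and then $\delta$ such that
\begin{equation}\label{params}
0<\gamma<\min\{c_0,\ \kappa-\tau_*,\ \delta_0^2/10\},\qquad 0<\delta<\min\{\delta_0,\ \gamma/(6\Theta)\}.
\end{equation}
Let $s$ and $p$ be as in the proposition, so that $p$ has order $e^{-\gamma L}$. Put $K=2/\delta$. Since $1/\zeta=\sqrt{1-2\tau_*}>\delta$, we have $K>\zeta$.

Call a vertex $v$ \emph{heavy} if $\hY(v)>(1-2\delta)L$, and a \emph{candidate} if $\hY(v)>L-K$. For large $L$, candidates are heavy. If no strict descendant of $v$ is heavy, then $Y(v)=\hY(v)$ by induction. Let $H$ be the number of heavy vertices of $\cT_s$.

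\begin{lem}\label{pairs}
We have $N_L(\cT_s)\le H$ and $\E{H(H-1)}=o(p)$.
\end{lem}

\begin{proof}
Delete the heavy vertices. By induction from the leaves, each weighted degree in the remaining forest is at most the original value of $\hY$, and hence less than $L$. Lemma \ref{inertia} and interlacing give the first claim.

Let $\kappa'=\kappa-3\Theta\delta$. For $u\le s$, let $q(u)=\mathbf P(\hY_u>(1-3\delta)L)$, and let $h(u)$ be the mean number of heavy non-root vertices in $\cT_u$. By \eqref{chernoff} and Lemma \ref{tagged},
\[
q(u)\le Ce^{u-\kappa'L},\qquad h(u)\le CLe^{u-\kappa'L}.
\]
We group ordered pairs of heavy vertices by their most recent common ancestor $a$. Suppose that $a$ has age $u$. By Fact \ref{wins}, the mean number of pairs lying in the subtrees of two different children of $a$ is $h(u)^2$. Removing the subtree of one child lowers $\hY(a)$ by at most $1/\delta\le\delta L$. So, by Mecke's formula, the mean number of pairs containing $a$ itself is at most $2q(u)h(u)$. Summing over $a$ with Lemma \ref{tagged},
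\[
\E{H(H-1)}\le CL^2e^{-2\kappa'L}\Big(e^{2s}+\int_0^se^{s+u}du\Big)=O\big(L^2p^2e^{6\Theta\delta L}\big).
\]
This is $o(p)$ because $6\Theta\delta<\gamma$.
\end{proof}

Given $\eps>0$, let $G$ be the event that
\begin{itemize}
\item[(G1)] $H\le1$;
\item[(G2)] $\hY(\rho)\le(1-3\delta_0)L$;
\item[(G3)] every candidate $v\ne\rho$ satisfies $\pi(v)\neq\rho$,
\[
\big|\hY(\pi(v))/L-(1-1/\zeta)\big|\le\eps\quad\text{and}\quad|\hY(v)-L+\zeta|\ge\sqrt\eps .
\]
\end{itemize}

\begin{lem}\label{good}
One can choose $\eps=\eps(L)\to0$, with $\eps\ge1/L$, so that $\p{G^c}=o(p)$.
\end{lem}

\begin{proof}
Lemma \ref{pairs} and \eqref{rootbound} deal with (G1) and (G2). For (G3), fix a small $\eps$ and count the offending candidates with Lemma \ref{tagged}.

By Proposition \ref{streak}, the mean number of non-root candidates is $O(p)$, and all but $o(p)$ of it comes from ages $u=(\tau_*+o(1))L$. For such $u$ we have $s-u\ge cL$. So with probability $1-o(1)$, independently of $\cT_u$, we have $U<s$ and, by \eqref{conc}, the root of $\cT'_U$ has
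\[
\hY/L=m(\tau_*)+o(1)=1-1/\zeta+o(1).
\]
Restoring the child $v$ adds at most $1/\delta$ to $\hY$. Hence the mean number of candidates that violate one of the first two conditions is $o(p)$.

Proposition \ref{streak} at $y=-\zeta\pm\sqrt\eps$ bounds the mean number that violate the third by $(C\sqrt\eps+o(1))p$. It remains to let $\eps\to0$ slowly enough.
\end{proof}

On $G$ we can compare the two recursions. The outcome is that the parent of a candidate acts as one more child, of weight $\zeta$.

\begin{lem}\label{compare}
For large $L$ the following holds on $G$. The root satisfies $Y(\rho)\le(1-2\delta_0)L$. If some vertex $v\ne\rho$ has $\hY(v)>L-\zeta$, then $N_L(\cT_s)=N_L(\cT_s(\pi(v)))=1$. Otherwise $N_L(\cT_s)=0$.
\end{lem}

\begin{proof}
If $H=0$, then $Y=\hY$ everywhere and the claims are clear. Otherwise let $v$ be the heavy vertex. It is not the root, by (G2); let $\pi$ be its parent. We have $Y=\hY$ except at the strict ancestors of $v$.

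Suppose that $a\ne\rho$ is $v$ or an ancestor of $v$, and that $|W(a)|\le\delta L/2$. Its parent $a'$ satisfies
\[
|Y(a')-\hY(a')|=|W(a)-\hW(a)|\le\delta L .
\]
As $a'$ is not heavy, $Y(a')\le(1-\delta)L$ and $0<W(a')\le1/\delta\le\delta L/2$. By induction, all strict ancestors of $a$ have $Y<L$, and $Y(\rho)\le\hY(\rho)+\delta L\le(1-2\delta_0)L$. We use this observation and Lemma \ref{inertia} in three cases.

If $Y(v)\le L-K$, then $0<W(v)\le\delta L/2$. We take $a=v$ and obtain $N_L(\cT_s)=0$.

If $Y(v)>L$, then $W(v)<0$. Hence $Y(\pi)\le\hY(\pi)$ and $0<W(\pi)\le1/\delta$. We take $a=\pi$, which is not the root by (G3). Then $v$ is the only vertex with $Y>L$.

If $L-K<Y(v)<L$, then by (G3)
\[
1-\frac{Y(\pi)}L=1-\frac{\hY(\pi)-\hW(v)}L-\frac1{L-Y(v)}=\frac1\zeta-\frac1{L-Y(v)}+O(\eps).
\]
The difference of the two fractions on the right has modulus at least $\sqrt\eps/(\zeta K)$, which dominates the error term. So $Y(\pi)>L$ if and only if $Y(v)>L-\zeta$. Moreover $|W(\pi)|=O(\eps^{-1/2})=O(\sqrt L)$, so we may again take $a=\pi$. No vertex other than $\pi$ can have $Y>L$.
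\end{proof}

\begin{proof}[Proof of Proposition \ref{onetree}]
Let $X$ be the number of non-root vertices with $\hY>L-\zeta$. By Lemma \ref{tagged}, Proposition \ref{streak} and the inequality $\kappa-\gamma>\tau_*$,
\[
\E X\sim e^s\cdot\tfrac12C_*e^{-\kappa L+\theta\zeta}=C_*p .
\]
On $G$ we have $N_L(\cT_s)=X\le1$. Both variables are always at most $H$, and
\[
\E{H\mathbf 1_{G^c}}\le\p{G^c}+\E{H(H-1)}=o(p).
\]
This proves the first assertion. The second follows from Lemmas \ref{good} and \ref{compare}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We write whp for ``with probability tending to $1$''. By \eqref{params},
\begin{equation}\label{top}
2^{-\delta_0^2L/4}=o(e^{-\gamma L}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L(x)=(\ln(C_*n)+x)/\kappa$. Call $x$ admissible if $L(x)$ is transcendental for all $n$. This excludes only countably many $x$. It therefore suffices to prove that, jointly for finitely many admissible $x$, the counts $N_{L(x)}(T_n)$ converge in distribution to $\cP(x,\infty)$.

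Let $k=\lfloor e^{\gamma L(0)}\rfloor$. Start from $T_k$ and let every vertex produce children at rate $1$. The tree at time $t$ is $T_{M(t)}$, where $M(t)$ is the number of vertices. It consists of $T_k$ and $k$ independent copies of $\cT_t$ rooted at its vertices. The martingale $e^{-t}M(t)/k$ has mean $1$ and variance at most $1/k$, so by Doob's inequality
\begin{equation}\label{doob}
\sup_{t\ge0}|e^{-t}M(t)/k-1|=O_{\mathbf P}(k^{-1/2}).
\end{equation}
With $s_\pm=\ln(n/k)\pm k^{-1/3}$, it follows that $M(s_-)\le n\le M(s_+)$ whp.

Take $s=s_\pm$ and $L=L(x)$ with $x$ admissible. Then $s=(\kappa-\gamma)L+O(1)$ and $kC_*p\to e^{-x}$. By Proposition \ref{onetree},
\[
k\,\p{\lambda_1(\cT_s)^2>L}\to e^{-x},\qquad k\,\p{N_L(\cT_s)\ge2}\to0 .
\]
By the same proposition, \eqref{degbound} and \eqref{top}, whp no vertex of $T_k$ is bad in the sense of Lemma \ref{glue}. So whp $N_L(T_{M(s)})$ is the number of the $k$ copies whose top eigenvalue exceeds $\sqrt L$. As the copies are independent and identically distributed, these counts converge to $\cP(x,\infty)$, jointly in $x$.

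By interlacing, whp
\[
N_L(T_{M(s_-)})\le N_L(T_n)\le N_L(T_{M(s_+)}).
\]
The outer terms are ordered integer-valued variables with the same limit law. All three terms are therefore equal whp, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
By monotonicity we may assume that $\lambda$ is transcendental and is not an atom of $\mu$. Let $Y_u$ be the weighted degree of the root of $\cT_u$. By Lemmas \ref{inertia} and \ref{tagged},
\[
\E{N_L(\cT_S)}=\p{Y_S>L}+\int_0^Se^{S-u}\,\p{Y_u>L}du .
\]
Given its size, $\cT_S$ is a RRT, and $\E{N_L(T_n)}/n\to\mu(\lambda,\infty)$. Dividing by $e^S$ and letting $S\to\infty$ thus gives $\mu(\lambda,\infty)=\int_0^\infty e^{-u}\p{Y_u>L}du$. Consequently, for every $S$,
\begin{equation}\label{mean}
\big|\E{N_L(\cT_S)}-e^S\mu(\lambda,\infty)\big|\le1 .
\end{equation}

Fix $R>0$ and take $S=\kappa L+R$ and $s=(\kappa-\gamma)L$. The tree $\cT_S$ is obtained from $\cT_{S-s}$ by rooting an independent copy of $\cT_s$ at each vertex. Lemma \ref{glue}, Proposition \ref{onetree}, \eqref{degbound} and \eqref{top} give
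\[
\E{N_L(\cT_S)}=e^{S-s}\big(C_*p+o(p)\big)=e^R(C_*+o(1)).
\]
By \eqref{mean}, $|e^{\kappa L}\mu(\lambda,\infty)-C_*|\le e^{-R}+o(1)$. Since $R$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
We use the $k$ copies of $\cT_{s_-}$ from the proof of Theorem \ref{main}. Let $t_1,\dots,t_j$ be those with the largest top eigenvalues, in decreasing order. Write $\lambda_i=\lambda_i(T_n)$.

Fix an admissible $x$ and $R>3$, and put $L=L(x)$. We work on the event that $\lambda_1^2,\dots,\lambda_j^2\in(L+2,L+R-1)$. By Theorem \ref{main}, its limiting probability can be made arbitrarily close to $1$ by the choice of $x$ and $R$. On this event, whp each $t_i$ has exactly one heavy vertex $c_i$ at level $L$, and $c_i$ is a candidate. Let $t_i'=t_i(\pi(c_i))$.

Consider a finite set of levels $L(x')\ge L$ with $x'$ admissible. A vertex that is heavy at level $L(x')$ is heavy at level $L$. By the proof of Theorem \ref{main} and Lemma \ref{compare}, whp the three numbers $\lambda_i^2$, $\lambda_1(t_i)^2$ and $\lambda_1(t_i')^2$ exceed the same levels of this set. As the set can be arbitrarily fine,
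\[
\lambda_1(t_i')=\lambda_i+\oP(L^{-1/2}).
\]

Let $f_i$ be the unit Perron vector of $t_i'$, extended by zero to $T_n$. We show by induction on $i\le j$ that $\|f_i-\psi_i\|=\oP(1)$, for a suitable choice of signs. Expand $f_i=\sum_la_l\psi_l$ in an orthonormal eigenbasis. The vectors $f_1,\dots,f_j$ have disjoint supports, so $a_l=\oP(1)$ for $l<i$. Since $\langle f_i,A(T_n)f_i\rangle=\lambda_1(t_i')$,
\[
\sum_{l>i}a_l^2(\lambda_i-\lambda_l)=\lambda_i-\lambda_1(t_i')+\sum_{l<i}a_l^2(\lambda_l-\lambda_i)=\oP(L^{-1/2}).
\]
By Theorem \ref{main}, $\sqrt L(\lambda_i-\lambda_{i+1})$ converges in law to an almost surely positive variable. Hence $a_i^2=1-\oP(1)$, which completes the induction.

We now compute $f_j$. Write $c=c_j$ and re-root $t_j'$ at $c$. For $\ell\ge L$, let $Q(\ell)$ be the weighted degree of $c$ at level $\ell$ in the re-rooted tree. As no other vertex is heavy, the weights of all other vertices agree with their truncated versions and lie in $[1,1/\delta]$. In particular $t_j'-c$ has spectral radius less than $\sqrt L$.

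If $a$ is a neighbour of $c$ and $A'=A(t_j'-c)$, the formula for the pivots gives
\[
W^\ell(a)=\sqrt\ell\,\big((\sqrt\ell I-A')^{-1}\big)_{aa}=\sum_{r\ge0}\ell^{-r}(A'^{\,2r})_{aa}.
\]
So $Q$ is convex. For fixed $h\ge0$, the weight of $\pi(c)$ at level $L+h$ in the re-rooted tree is $\zeta+\oP(1)$. This follows from Lemma \ref{tagged} and \eqref{conc}, exactly as in the proof of Lemma \ref{good}. Since $ke^{s_-}=O(e^{\kappa L})$, Lemmas \ref{tagged} and \ref{typical} now give
\[
Q(L)-Q(L+h)=(\kappa/\theta-1)h+\oP(1),\qquad h\in\{1,R,R+1\}.
\]
Let $\ell_1=\lambda_1(t_j')^2$, which lies in $(L+1,L+R)$ whp. By convexity, $Q'(\ell_1)$ lies between the slopes of $Q$ over $[L,L+1]$ and $[L+R,L+R+1]$. Thus $1-Q'(\ell_1)=\kappa/\theta+\oP(1)$.

The $(c,c)$ entry of $(zI-A(t_j'))^{-1}$ is $z/(z^2-Q(z^2))$. Its residue at $z=\sqrt{\ell_1}$ is
\[
f_j(c)^2=\frac1{2(1-Q'(\ell_1))}=\frac\theta{2\kappa}+\oP(1).
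\]
For $a\ne c$, the eigenvector equation shows that $f_j(a)$ is $W^{\ell_1}(a)/\sqrt{\ell_1}$ times the value of $f_j$ at the parent of $a$ in the re-rooted tree. So $|f_j(a)|\le1/(\delta\sqrt L)$. This proves the first two limits, and shows that $v_j=c$ whp.

Finally, by Proposition \ref{streak} and Lemma \ref{typical}, at time $s_-$ the vertex $c$ has age $u=(\tau_*+\oP(1))L$ and degree $(d_*+\oP(1))L$. It gains a child before time $s_+$ with probability at most $2k^{-1/3}$. By \eqref{doob}, its label is $M(s_--u)=ne^{-u}(1+\oP(1))$. The last two limits follow from \eqref{dstar} and $L\sim\kappa^{-1}\ln n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} L. Addario-Berry and L. Eslava. High degrees in random recursive trees. \emph{Random Structures Algorithms}, 52:560--575, 2018. Numbering as in arXiv:1507.05981.

\bibitem{ALO} L. Addario-Berry, G. Lugosi and R. I. Oliveira. The top eigenvalue of uniformly random trees. arXiv:2403.08443, 2024.

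\bibitem{Ald} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.}, 1:228--266, 1991.

\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.}, 51:277--358, 2023.

\bibitem{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.}, 31:1015--1027, 1960.

\bibitem{BES} S. Bhamidi, S. N. Evans and A. Sen. Spectra of large random trees. \emph{J. Theoret. Probab.}, 25:613--654, 2012.

\bibitem{Bre} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.

\bibitem{Dev} L. Devroye. Branching processes in the analysis of the heights of trees. \emph{Acta Inform.}, 24:277--298, 1987.

\bibitem{DL} L. Devroye and J. Lu. The strong convergence of maximal degrees in uniform random recursive trees and dags. \emph{Random Structures Algorithms}, 7:1--14, 1995.

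\bibitem{FFF} A. Flaxman, A. Frieze and T. Fenner. High degree vertices and eigenvalues in the preferential attachment graph. \emph{Internet Math.}, 2:1--19, 2005.

\bibitem{GS} W. Goh and E. Schmutz. Limit distribution for the maximum degree of a random recursive tree. \emph{J. Comput. Appl. Math.}, 142:61--82, 2002.

\bibitem{HM} E. Hiesmayr and T. McKenzie. The spectral edge of constant degree Erd\H{o}s--R\'enyi graphs. arXiv:2309.11007, 2023.

\bibitem{JT} D. P. Jacobs and V. Trevisan. Locating the eigenvalues of trees. \emph{Linear Algebra Appl.}, 434:81--88, 2011.

\bibitem{KS} M. Krivelevich and B. Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.}, 12:61--72, 2003.

\bibitem{Pit} B. Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms}, 5:337--347, 1994.

\end{thebibliography}

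\end{document}
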